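\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathbb D}
\newcommand{\TV}{\mathbb V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\be}{\mathbf e}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V_\epsilon}
\newcommand{\Qn}{Q_0^{\otimes n}}
\newcommand{\Qb}{\bar Q^{\otimes n}}
\newcommand{\Ph}{\widehat P_{Z^n}}
\newcommand{\Pc}{P_Z^{n,\ell}}
\allowdisplaybreaks

\begin{document}
\title{Third-Order Asymptotics and Optimal Key Length for Covert Communication over DMCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
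\maketitle

\begin{abstract}
We find, up to an additive constant, the amount of information that can be sent covertly in $n$ uses of a discrete memoryless channel under a maximum error probability constraint. For binary inputs, Tahmasbi and Bloch (KL divergence) and Zhang, Zhou and Li (variational distance) identified the terms of order $n^{1/2}$ and $n^{1/4}$, leaving a remainder $O(\log n)$. We show that, when the dispersion is positive, the remainder is $\frac14\log n+O(1)$. Our expansion holds for every finite input alphabet and for three covertness metrics: KL divergence, variational distance, and missed detection at a fixed false-alarm probability. The third metric settles the remaining case of a conjecture of Tahmasbi and Bloch. When the optimal input composition is unique, we also find the shortest secret key that supports this performance; its second-order term has order $n^{1/4}\sqrt{\log n}$. Achievability uses constant-composition random codes without expurgation. The converse uses a detector that is quadratic in the warden's empirical distribution.
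\end{abstract}

\begin{IEEEkeywords}
Covert communication, third-order asymptotics, missed detection, secret key, constant-composition codes.
\end{IEEEkeywords}

\section{Introduction}
In covert communication, a message must reach its receiver while a warden remains unsure whether anything was sent. The square-root law limits the message to $O(\sqrt n)$ nats in $n$ channel uses. It was established for Gaussian channels in~\cite{Bash} and for binary symmetric channels in~\cite{Che}, and the leading constant for discrete memoryless channels (DMCs) under a KL constraint was found in~\cite{Bloch,Wang}.

Finer asymptotics for DMCs are due to Tahmasbi and Bloch~\cite{TB}, who analyzed pulse-position modulation (PPM)~\cite{BG} over binary-input channels. Under KL divergence they obtained the term of order $n^{1/4}$. Under variational distance and under missed detection their bounds differ at that order, and they conjectured that their converses are tight. Zhang, Zhou and Li~\cite{ZZL} proved the conjecture for variational distance, by approximating the covertness of PPM within $O(n^{-1/2})$ and observing that such an error costs only $O(1)$ pulses. They left missed detection open. In both papers the remainder is $O(\log n)$, the theorems concern binary inputs, and the key length is treated only to first order. A converse for the key under variational distance is also noted as a difficulty in~\cite{WAB}. For second-order results on fading channels, see~\cite{Liu}.

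The purpose of this paper is to bring covert communication to the precision known for ordinary channel coding, where the third-order term of most DMCs is $\frac12\log n$~\cite{Pol,TT}. We obtain the largest message size within $O(1)$, for all three metrics and arbitrary finite input alphabets. We then determine the key length needed to reach it.

Three steps make this possible. First, we replace PPM by constant-composition codewords, whose averaged output at the warden is within $O(1/n)$ of a product distribution in chi-squared divergence. All three metrics then follow from the ordinary Berry--Esseen theorem. Second, random codewords of weight $\Theta(\sqrt n)$ barely overlap. Hence, with high probability, \emph{every} codeword meets the error constraint, and the expurgation step of~\cite{TB} is not needed. Third, with several non-innocent symbols a code may mix compositions, and the set of compositions that support a given message size need not be convex. Its curvature affects the term of order $n^{1/4}$ and is invisible to a linear statistic such as the one used for binary inputs. A small quadratic correction to the statistic compensates for it.

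Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:output} analyzes the warden's output. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, Section~\ref{sec:key} proves the lower bound on the key, and Section~\ref{sec:concl} concludes.

\section{Model and Main Results}\label{sec:model}
\subsection{Notation}
Logarithms are natural, $[u]^+=u^+=\max\{u,0\}$ and $u^-=\max\{-u,0\}$. We write $\KL$, $\TV$ and $\chi_2$ for KL divergence, variational distance (half the $L^1$ distance) and chi-squared divergence. The least missed-detection probability at false-alarm probability $\alpha$ is $\beta_\alpha(R_0,R_1)\triangleq\min\{R_1(\mathcal A^c):R_0(\mathcal A)\le\alpha\}$. The standard normal distribution function is $\Phi$, and $Q=1-\Phi$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. All estimates are for sufficiently large $n$.

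We use four classical facts. In the first three, $S$ is a sum of independent centered variables bounded in modulus by $B$, and $v=\operatorname{Var}S>0$.
\begin{itemize}
\item[(F1)] Berry--Esseen: $|\Pr\{S\le t\sqrt v\}-\Phi(t)|\le B/\sqrt v$ for all $t$.
\item[(F2)] Bernstein~\cite{BLM}: $\Pr\{S>\sqrt{2vy}+By\}\le e^{-y}$ for $y\ge0$.
\item[(F3)] Cram\'er--Feller~\cite{Feller}: $\Pr\{S>t\sqrt v\}/Q(t)\to1$ if $t\ge1$ and $t^3B/\sqrt v\to0$.
\item[(F4)] Bentkus~\cite{Bentkus}: if a sum of independent centered vectors $\xi_j\in\mathbb R^d$ has invertible covariance $\Sigma$, its law and $N(0,\Sigma)$ differ on any convex set by at most $C_d\sum_j\E\|\Sigma^{-1/2}\xi_j\|^3$.
\end{itemize}

\subsection{System Model}
The alphabets $\mathcal X,\mathcal Y,\mathcal Z$ are finite, $0\in\mathcal X$ is the innocent symbol, and $\mathcal X_+=\mathcal X\setminus\{0\}$. An entry of a codeword lying in $\mathcal X_+$ is a \emph{pulse}. Input $x$ produces the distribution $P_x=W_{Y|X}(\cdot|x)$ at the receiver and $Q_x=W_{Z|X}(\cdot|x)$ at the warden. We assume that $P_x\neq P_0$ for some $x$, and that
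\begin{align}
P_x\ll P_0\ \text{ and }\ Q_x\ll Q_0\ \text{ for all }x,\qquad Q_0\notin\operatorname{conv}\{Q_x:x\in\mathcal X_+\}.\label{eq:assume}
\end{align}
These are the usual conditions for the square-root law~\cite{Bloch,Wang}. After deleting unused outputs, $P_0$ and $Q_0$ have full support.

\begin{definition}
An $(M,K,n)$ code assigns a codeword $\bx_{sw}\in\mathcal X^n$ to each key $s\in\llbracket1,K\rrbracket$ and message $w\in\llbracket1,M\rrbracket$, and has a decoder that sees $s$ and the receiver's output. It is \emph{$\epsilon$-reliable} if the error probability is at most $\epsilon$ for every pair $(s,w)$. With $(s,w)$ uniform, $\bX$ denotes the transmitted codeword and $\Ph$ the distribution of the warden's output.
\end{definition}

\begin{definition}
Fix one row of the table below, with $0<\alpha<1$ in the last row. A code is \emph{covert} if it satisfies the constraint in that row. The largest $M$ of an $\epsilon$-reliable covert code, with $K$ unrestricted, is $M^*(n,\epsilon,\delta)$.
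\begin{align*}
\begin{array}{l|l|l|c}
\text{constraint}&\text{range}&\mu&\omega\\ \hline
\KL(\Ph\|\Qn)\le\delta&\delta>0&\sqrt{2\delta}&3/2\\
\TV(\Ph,\Qn)\le\delta&0<\delta<1&2Q^{-1}\bigl(\frac{1-\delta}2\bigr)&1\\
\beta_\alpha(\Qn,\Ph)\ge1-\alpha-\delta&0<\delta<1-\alpha&Q^{-1}(\alpha)+Q^{-1}(1-\alpha-\delta)&1
\end{array}
\end{align*}
\end{definition}
In each row, $\mu$ is the shift at which $N(\mu,1)$, tested against $N(0,1)$, meets the constraint with equality. The constant $\omega$ will appear in the key length.

\subsection{Constant-Composition Signaling}
The \emph{composition} $\ell=\ell(\bx)=(\ell_x)_{x\in\mathcal X_+}$ counts the pulses of each kind in $\bx$, and $\lambda(\bx)\triangleq\ell(\bx)/\sqrt n$. Let $\Pc$ be the warden's output distribution when the input is uniform over the words of composition $\ell$.

Let $\mathcal H$ be the space of real functions on $\mathcal Z$ with zero mean under $Q_0$, with $\langle g,h\rangle=\E_{Q_0}[gh]$ and dimension $d=|\mathcal Z|-1$. It contains $A_x\triangleq Q_x/Q_0-1$. For a vector $\lambda\ge0$ indexed by $\mathcal X_+$, put $|\lambda|=\sum_x\lambda_x$ and
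\begin{align*}
\theta(\lambda)\triangleq\sum_x\lambda_xA_x,\qquad
D_P(\lambda)\triangleq\sum_x\lambda_x\KL(P_x\|P_0),\qquad
V_P(\lambda)\triangleq\sum_x\lambda_x\operatorname{Var}_{P_x}\Bigl[\log\frac{P_x}{P_0}\Bigr].
\end{align*}
Define $D_Q$ and $V_Q$ in the same way from the $Q_x$. By~\eqref{eq:assume}, $c|\lambda|\le\|\theta(\lambda)\|\le C|\lambda|$. Given $\bx$, the information densities
\begin{align*}
\imath(\bx;\bY)\triangleq\sum_{j:x_j\ne0}\log\frac{P_{x_j}(Y_j)}{P_0(Y_j)},\qquad
\jmath(\bx;\bZ)\triangleq\sum_{j:x_j\ne0}\log\frac{Q_{x_j}(Z_j)}{Q_0(Z_j)}
\end{align*}
are sums of independent bounded terms, with means $D_P(\ell)$, $D_Q(\ell)$ and variances $V_P(\ell)$, $V_Q(\ell)$.

\subsection{Main Results and Discussions}
Our first result describes what the warden sees under constant-composition signaling.

\begin{theorem}[Constant-composition output]\label{thm:output}
Let $\ell\neq0$, and suppose that every nonzero $\ell_x$ lies in $[c_0\sqrt n,c_1\sqrt n]$ for fixed $c_0,c_1>0$. Put $\bar Q=Q_0+\sum_x\frac{\ell_x}n(Q_x-Q_0)$ and $\nu=\|\theta(\ell)\|/\sqrt n$. Then, uniformly in $\ell$,
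\begin{align}
\chi_2(\Pc\|\Qb)=O(n^{-1}),\label{eq:chi}
\end{align}
and, each within $O(n^{-1/2})$,
\begin{align}
\KL(\Pc\|\Qn)\approx\frac{\nu^2}2,\qquad\TV(\Pc,\Qn)\approx1-2Q\Bigl(\frac\nu2\Bigr),\qquad\beta_\alpha(\Qn,\Pc)\approx\Phi\bigl(Q^{-1}(\alpha)-\nu\bigr).\label{eq:three}
\end{align}
\end{theorem}

\begin{remark}
Tang and Polyanskiy~\cite{TP} and Han and Niles-Weed~\cite{HNW} bound the divergence between a permutation mixture and its i.i.d.\ counterpart by a constant depending on the family $\{Q_x\}$. We need a bound that decays for sparse compositions, and prove it directly. The use of an orthogonal expansion whose linear term vanishes follows~\cite{HNW}.
\end{remark}

To state the main result, define
\begin{align*}
\sD\triangleq\max\{D_P(\lambda):\lambda\ge0,\ \|\theta(\lambda)\|\le1\}>0,
\end{align*}
and let $\Lambda$ be the compact set of maximizers. Let $\sV$ be the minimum of $V_P$ on $\Lambda$ if $\epsilon<1/2$, and the maximum if $\epsilon\ge1/2$. Set
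\begin{align*}
L_n\triangleq\mu\sD\,n^{1/2}-\sqrt{\mu\sV}\,Q^{-1}(\epsilon)\,n^{1/4}+\tfrac14\mathbf 1\{\sV>0\}\log n.
\end{align*}

\begin{theorem}[Third-order asymptotics]\label{thm:main}
Fix $0<\epsilon<1$. If $\epsilon\ge1/2$, assume $\sV>0$. Under each of the three covertness metrics,
\begin{align*}
\log M^*(n,\epsilon,\delta)=L_n+O(1).
\end{align*}
\end{theorem}

\begin{remark}
For binary inputs, write $D_P,V_P,D_Q,V_Q$ for the values at $\lambda_1=1$, and let $\ell^*=\mu\sqrt{n/\chi_2(Q_1\|Q_0)}$. If $V_P>0$, Theorem~\ref{thm:main} reads
\begin{align*}
\log M^*(n,\epsilon,\delta)=\ell^*D_P-\sqrt{\ell^*V_P}\,Q^{-1}(\epsilon)+\tfrac14\log n+O(1).
\end{align*}
This sharpens~\cite[Theorem 2]{ZZL} and~\cite[Theorem 1]{TB}. Under missed detection, it shows that the converse of~\cite[Theorem 3]{TB} is tight to second order, as conjectured there.
\end{remark}

Call a sequence of $\epsilon$-reliable covert codes \emph{optimal} if $\log M\ge L_n-O(1)$, and put
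\begin{align*}
H_n(\ell)\triangleq D_Q(\ell)+\sqrt{\omega V_Q(\ell)\log n}.
\end{align*}

\begin{theorem}[Optimal key length]\label{thm:key}
In the setting of Theorem~\ref{thm:main}, suppose $\Lambda=\{\lambda^*\}$, and let $\ell^*=\mu\sqrt n\lambda^*$.
\begin{enumerate}
\item[(i)] There are optimal codes with $\log K\le[H_n(\ell^*)-L_n]^++O(\log n)$. If $D_Q(\lambda^*)<\sD$, one can take $K=1$.
\item[(ii)] Every optimal sequence has $\log K\ge H_n(\ell^*)-L_n-O(n^{1/4})$. For binary inputs, $O(n^{1/4})$ improves to $o(n^{1/4})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The maximizer is unique whenever the $A_x$ are linearly independent. For binary inputs, the least key length of optimal codes is therefore
\begin{align*}
\Bigl[\ell^*(D_Q-D_P)+\sqrt{\omega\ell^*V_Q\log n}+\sqrt{\ell^*V_P}\,Q^{-1}(\epsilon)\Bigr]^++o(n^{1/4}).
\end{align*}
The message size depends on the metric only through $\mu$, but the key also depends on $\omega$. If the two channels are identical and $V_P>0$, the key has length $\Theta(n^{1/4}\sqrt{\log n})$.
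\end{remark}

\section{Sharp Approximation of the Warden's Output (Proof of Theorem~\ref{thm:output})}\label{sec:output}
\subsection{Comparison With a Product Distribution}
Let $\mathcal S$ be the support of $\ell$ and $m=|\mathcal S|$. Draw $X_1,\dots,X_n$ i.i.d.\ with probabilities $p_x=\ell_x/n$ and $p_0=1-|\ell|/n$, so that $\bZ\sim\Qb$. Conditioned on having composition $\ell$, this input is uniform. Bayes' rule and Stirling's formula give
\begin{align*}
\varrho(\bz)\triangleq\frac{\Pc(\bz)}{\Qb(\bz)}=\frac{\Pr\{\ell(\bX)=\ell\mid\bZ=\bz\}}{\Pr\{\ell(\bX)=\ell\}},\qquad\Pr\{\ell(\bX)=\ell\}\ge cn^{-m/4}.
\end{align*}
For $t\in[-\pi,\pi]^{\mathcal S}$ and $t_0=0$, we have $\E[e^{\mathrm it_{X_1}}|Z_1=z]=\phi_t+\xi_t(z)$, where
\begin{align*}
\phi_t=\E e^{\mathrm it_{X_1}},\qquad\xi_t(z)=\sum_{x\in\mathcal S}p_x\Bigl(\frac{Q_x(z)}{\bar Q(z)}-1\Bigr)(e^{\mathrm it_x}-1).
\end{align*}
Under $\bar Q$, the function $\xi_t$ has mean zero and $v_t\triangleq\E|\xi_t|^2\le C\|t\|^2/n$. Moreover,
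\begin{align*}
|\phi_t|^2\le1-2p_0\sum_{x\in\mathcal S}p_x(1-\cos t_x)\le1-c\|t\|^2/\sqrt n.
\end{align*}
By Fourier inversion,
\begin{align*}
\Pr\{\ell(\bX)=\ell\mid\bZ=\bz\}=(2\pi)^{-m}\int e^{-\mathrm it\cdot\ell}f_t(\bz)\,dt,\qquad f_t(\bz)=\prod_{j=1}^n\bigl(\phi_t+\xi_t(z_j)\bigr).
\end{align*}

Let $\mathcal P$ be the projection in $L^2(\Qb)$ onto the orthogonal complement of the functions $\sum_jg_j(z_j)$. Every one-letter marginal of $\Pc$ equals $\bar Q$, so $\mathcal P\varrho=\varrho-1$. Expanding $f_t$ gives the orthogonal terms $\phi_t^{n-|J|}\prod_{j\in J}\xi_t(z_j)$, and $\mathcal P$ keeps exactly those with $|J|\ge2$. Hence
\begin{align*}
\|\mathcal Pf_t\|_2^2=\sum_{k\ge2}\binom nk|\phi_t|^{2(n-k)}v_t^k\le\binom n2v_t^2\bigl(|\phi_t|^2+v_t\bigr)^{n-2}\le C\|t\|^4e^{-c\sqrt n\|t\|^2}.
\end{align*}
Minkowski's inequality now yields
\begin{align*}
\|\varrho-1\|_2\le Cn^{m/4}\int_{\mathbb R^m}\|t\|^2e^{-c\sqrt n\|t\|^2}dt\le Cn^{-1/2},
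\end{align*}
which is~\eqref{eq:chi}.

\subsection{Completion of the Proof of Theorem~\ref{thm:output}}
We have $\bar Q/Q_0=1+\theta/\sqrt n$ with $\theta=\theta(\ell)/\sqrt n$, and $\nu=\|\theta\|$ lies between two positive constants. The log-likelihood ratio of $\Qb$ to $\Qn$ is thus a sum of $n$ i.i.d.\ terms of size $O(n^{-1/2})$. Within $O(n^{-1/2})$, its mean is $-\nu^2/2$ under $\Qn$ and $\nu^2/2$ under $\Qb$, and its variance is $\nu^2$ under both. By (F1), its distribution functions are within $O(n^{-1/2})$ of those of $N(\mp\nu^2/2,\nu^2)$.

Threshold $0$ gives the stated variational distance for $\Qb$. The thresholds $-\nu^2/2+\nu Q^{-1}(\alpha)\pm Cn^{-1/2}$ have false-alarm probabilities on the two sides of $\alpha$, so the Neyman--Pearson lemma gives the stated $\beta_\alpha$ for $\Qb$. Replacing $\Qb$ by $\Pc$ changes either quantity by at most $\TV(\Pc,\Qb)=O(n^{-1/2})$.

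Finally, if $R$ is the output distribution of any input supported on words of composition $\ell$, its average one-letter marginal is $\bar Q$. Therefore
\begin{align}
\KL(R\|\Qn)=\KL(R\|\Qb)+n\KL(\bar Q\|Q_0)=\KL(R\|\Qb)+\frac{\nu^2}2+O(n^{-1/2}).\label{eq:pyth}
\end{align}
Taking $R=\Pc$ and using $\KL\le\chi_2$ completes the proof.

\section{Achievability}\label{sec:ach}
\subsection{Random Coding With a Constant Composition}
Choose $\lambda^*\in\Lambda$ with $V_P(\lambda^*)=\sV$. For a constant $C_0>0$ to be fixed below, let
\begin{align*}
\ell_x=\bigl\lfloor(\mu\sqrt n-C_0)\lambda_x^*\bigr\rfloor.
\end{align*}
Draw the $MK$ codewords independently and uniformly from the words of composition $\ell$. Given the key, the receiver decodes by maximum likelihood, and ties count as errors.

\begin{proposition}[Reliability without expurgation]\label{prop:rel}
There is a choice of $M$ with $\log M=L_n+O(1)$ such that, whenever $\log K=O(\sqrt n)$, the random code is $\epsilon$-reliable with probability tending to one.
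\end{proposition}

\begin{proposition}[Covertness]\label{prop:cov}
There is a constant $C_1$, independent of $C_0$, such that if $\log(MK)\ge H_n(\ell)+C_1\log n$, then with probability at least $1/2$ the chosen metric of $\Ph$ is within $C_1n^{-1/2}$ of its Gaussian value in~\eqref{eq:three}.
\end{proposition}

These are proved in Appendices~\ref{app:rel} and~\ref{app:cov}.

\subsection{Selection of the Parameters}
Since $\|\theta(\lambda^*)\|=1$, we have $|\nu-(\mu-C_0n^{-1/2})|\le Cn^{-1/2}$ with $C$ independent of $C_0$. At $\nu=\mu$, each Gaussian expression in~\eqref{eq:three} meets its constraint with equality and has nonzero derivative. For large $C_0$ there is therefore a margin of at least $C_1n^{-1/2}$.

Take $M$ from Proposition~\ref{prop:rel}, and the least $K\ge1$ allowed by Proposition~\ref{prop:cov}. Then $\log K=O(\sqrt n)$, and some realization is both reliable and covert. This proves $\log M^*\ge L_n-O(1)$. Since $H_n(\ell)\le H_n(\mu\sqrt n\lambda^*)$, it also proves Theorem~\ref{thm:key}(i).

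\section{Converse}\label{sec:conv}
\subsection{The Constraint Imposed by Reliability}
Write $q=Q^{-1}(\epsilon)$ and
\begin{align*}
F(\ell)\triangleq D_P(\ell)-q\sqrt{V_P(\ell)}+\tfrac12\log\bigl(1+V_P(\ell)\bigr).
\end{align*}
The next lemma is the hypothesis-testing converse of~\cite{PPV}, applied to each codeword separately. Passing to a subcode of one composition would cost a multiple of $\log n$.

\begin{lemma}\label{lem:count}
Every $\epsilon$-reliable code satisfies $\E\exp\{\log M-F(\ell(\bX))\}\le C$. In particular, $\E[\log M-F(\ell(\bX))]^+\le C$.
\end{lemma}

The proof is in Appendix~\ref{app:count}.

\subsection{Geometry Near the Optimal Compositions}
Fix $\lambda^*\in\Lambda$ and put $\theta^*=\theta(\lambda^*)$, a unit vector. For $\lambda\ge0$ and $t\geq0$ we have $D_P(\lambda^*+t\lambda)\le\sD\|\theta^*+t\theta(\lambda)\|$, with equality at $t=0$. Differentiating at $t=0$ shows that the linear function
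\begin{align*}
\sigma(\lambda)\triangleq\sD\langle\theta^*,\theta(\lambda)\rangle-D_P(\lambda)
\end{align*}
is nonnegative for $\lambda\ge0$. By the Cauchy--Schwarz inequality it follows that
\begin{align}
\Lambda=\{\lambda\ge0:\theta(\lambda)=\theta^*,\ \sigma(\lambda)=0\}.\label{eq:polytope}
\end{align}

Write $\vartheta=\theta(\lambda)-\mu\theta^*$ and $\sigma=\sigma(\lambda)$. Call a function $\psi=\psi_n$ \emph{tame} if there are a bounded sequence $g_n\in\mathcal H$ and a constant $C$ such that
\begin{align}
\psi(\lambda)\le\langle g_n,\vartheta\rangle+C\bigl(\|\vartheta\|^2+\sigma+\sigma^2+n^{-1/4}\bigr)\qquad\text{for all }\lambda\ge0.\label{eq:tame}
\end{align}
Sums and bounded nonnegative multiples of tame functions are tame. Call $G$ \emph{admissible} if
\begin{align*}
G(\lambda)=\sqrt n\bigl(D_P(\lambda)-\mu\sD\bigr)+n^{1/4}\psi(\lambda)\qquad\text{with $\psi$ tame}.
\end{align*}

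\begin{lemma}\label{lem:tame}
Let $v(\lambda)$ be linear with nonnegative coefficients, and put $v_-=\mu\min_\Lambda v$ and $v_+=\mu\max_\Lambda v$. Then $v_--v(\lambda)$ and $\sqrt{v_-}-\sqrt{v(\lambda)}$ are tame, and so is $\sqrt{v(\lambda)}-\sqrt{v_+}$ if $v_+>0$. Moreover, $G_0(\lambda)\triangleq F(\sqrt n\lambda)-L_n$ is admissible.
\end{lemma}

The proof, by linear programming duality, is in Appendix~\ref{app:tame}.

\subsection{A Quadratic Detector}
Let $\zeta(z)\in\mathcal H$ be defined by $\langle\zeta(z),g\rangle=g(z)$ for all $g\in\mathcal H$. The warden computes
\begin{align*}
\bU=n^{-1/2}\sum_{j=1}^n\zeta(Z_j),
\end{align*}
a centered and scaled version of the empirical distribution. Given an admissible $G$ with $g_n$ as in~\eqref{eq:tame}, let $h=\sD\theta^*+n^{-1/4}g_n$ and $\be=h/\|h\|$. A superscript $\perp$ denotes projection orthogonal to $\be$. The statistic is
\begin{align}
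T\triangleq\langle\be,\bU\rangle+\tau\bigl(\|\bU^\perp\|^2-(d-1)\bigr),\label{eq:T}
\end{align}
where $\tau$ is a large constant times $n^{-1/4}$. Under $\Qn$, the centered quadratic term affects the error probabilities only at order $\tau^2=O(n^{-1/2})$. Under a codeword, it raises the mean by about $\tau\|\theta(\lambda)^\perp\|^2$, which offsets the quadratic term in~\eqref{eq:tame}. Appendix~\ref{app:det} proves the following.

\begin{proposition}\label{prop:det}
Let $G$ be admissible and $I$ a bounded interval. There are a choice of $\tau$ and constants $c,C$ such that the following hold for all $t\in I$ and $0\le\Delta\le n^{1/4}$.
\begin{enumerate}
\item[(a)] Under $\Qn$, we have $\Pr\{T>t\}\le Q(t)+Cn^{-1/2}$, $\ \log\E e^{\mu T}\le\mu^2/2+Cn^{-1/2}$, and $\E e^{2\mu T}\le C$.
\item[(b)] For every $\bx\in\mathcal X^n$, with $\Psi(\bx)\triangleq c\Delta-C-C[\Delta-G(\lambda(\bx))]^+$,
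\begin{align*}
\Pr\{T\le t\mid\bx\}\le\Phi(t-\mu)-\frac{\Psi(\bx)}{\sqrt n},\qquad\E[T\mid\bx]\ge\mu+\frac{\Psi(\bx)}{\sqrt n}.
\end{align*}
\item[(c)] For each $R$ there is $c_R>0$ such that, if $|\lambda(\bx)|\le R$, the probability of $\{T\le t\}$ given $\bx$ and the outputs at its pulses is at least $c_R$.
\end{enumerate}
\end{proposition}

\subsection{Completion of the Proof of Theorem~\ref{thm:main}}
We claim that every covert code satisfies $\E\Psi(\bX)\le C$. Let the warden declare a transmission when $T>t$.
\begin{itemize}
\item For variational distance, take $t=\mu/2$. The two error probabilities sum to at least $1-\delta=2Q(\mu/2)$. By (a) and (b), they sum to at most $2Q(\mu/2)+(C-\E\Psi)/\sqrt n$.
\item For missed detection, take $t=Q^{-1}(\alpha)+C'n^{-1/2}$, with $C'$ so large that the false-alarm probability is at most $\alpha-n^{-1/2}$. The missed-detection probability is at least $1-\alpha-\delta=\Phi(Q^{-1}(\alpha)-\mu)$, and by (b) it exceeds this value by at most $(C-\E\Psi)/\sqrt n$.
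\item For KL divergence, use the variational inequality
\begin{align}
\KL(\Ph\|\Qn)\ge\E_{\Ph}[f]-\log\E_{\Qn}[e^f]\label{eq:DV}
\end{align}
with $f=\mu T$. It gives $\mu^2/2=\delta\ge\mu^2/2+(\mu\E\Psi-C)/\sqrt n$.
\end{itemize}
This proves the claim. Thus, for every admissible $G$, there are $c,C$ such that every covert code satisfies
\begin{align}
\E\bigl[\Delta-G(\lambda(\bX))\bigr]^+\ge c\Delta-C,\qquad0\le\Delta\le n^{1/4}.\label{eq:master}
\end{align}

Now take $G=G_0$, and suppose that the code is also $\epsilon$-reliable with $\log M\ge L_n+\Delta$. Then $\Delta-G_0\le\log M-F$, so the left side of~\eqref{eq:master} is at most $C$ by Lemma~\ref{lem:count}. This is impossible for a large constant $\Delta$. Hence $\log M^*\le L_n+O(1)$, and Theorem~\ref{thm:main} is proved.

\section{Lower Bound on the Key Length (Proof of Theorem~\ref{thm:key}(ii))}\label{sec:key}
Fix an optimal sequence of codes; constants may now depend on it. By Lemma~\ref{lem:count},
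\begin{align}
\E[-G_0(\lambda(\bX))]^+\le C.\label{eq:G0}
\end{align}
Fix $R$ such that $|\lambda|>R$ implies $\|\vartheta\|\ge1$, and set
\begin{align*}
y=\frac{n^{1/4}}{\sqrt{\log n}},\qquad\gamma=\log(MK)+4y,\qquad p(\bx)=\Pr\{\jmath(\bx;\bZ)>\gamma\mid\bx\}.
\end{align*}
Since $y=o(n^{1/4})$ and $\log M=L_n+O(1)$, it suffices to prove $\gamma\ge H_n(\ell^*)-O(n^{1/4})$, with $o(n^{1/4})$ in the binary case.

\subsection{Two Estimates of $p(\bx)$}
As in converses for channel resolvability~\cite{HV}, a small codebook lets the warden recognize the transmitted word. We combine this test with the statistic $T$.

\begin{lemma}\label{lem:upper}
$\E\bigl[p(\bX)\mathbf 1\{|\lambda(\bX)|\le R\}\bigr]\le Cn^{-\omega/2}\sqrt{\log n}$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal A$ be the set of $\bz$ with $\jmath(\bx_{sw};\bz)>\gamma$ for some $(s,w)$. Markov's inequality and the union bound give $\Qn(\mathcal A)\le MKe^{-\gamma}=e^{-4y}$. Apply Proposition~\ref{prop:det} with $G=G_0$ and $\Delta=0$. By~\eqref{eq:G0}, $\E\Psi(\bX)\ge-C$.

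For variational distance and missed detection, let the warden declare a transmission when $T>t$ or $\bZ\in\mathcal A$, with $t$ as in Section~\ref{sec:conv}. The false-alarm probability rises by at most $e^{-4y}\le n^{-1/2}$. Since $\jmath(\bx;\bZ)$ depends only on the outputs at the pulses, part (c) shows that the missed-detection probability falls by at least $c_R\E[p(\bX)\mathbf 1\{|\lambda(\bX)|\le R\}]$. The comparisons in Section~\ref{sec:conv} bound this decrease by $Cn^{-1/2}$.

For KL divergence, take $f=\mu T+y\mathbf 1_{\mathcal A}$ in~\eqref{eq:DV}. By part (a) and Cauchy--Schwarz, $\E_{\Qn}e^f\le\E_{\Qn}e^{\mu T}+Ce^{-y}$. Hence $y\Ph(\mathcal A)\le Cn^{-1/2}$, and $\E p(\bX)\le\Ph(\mathcal A)\le Cn^{-3/4}\sqrt{\log n}$.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
Let $|\lambda(\bx)|\le R$ and $\ell=\ell(\bx)$, and fix $\eta>0$. If $\gamma\le H_n(\ell)-\eta n^{1/4}$, then $p(\bx)\ge n^{-\omega/2}e^{c_\eta\sqrt{\log n}}$ for some $c_\eta>0$. If $\gamma\le H_n(\ell)-C_Rn^{1/4}\sqrt{\log n}$ for a large constant $C_R$, then $p(\bx)\ge1/2$.
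\end{lemma}
\begin{IEEEproof}
Here $v=V_Q(\ell)\le C\sqrt n$. Chebyshev's inequality gives $p(\bx)\ge1/2$ under the second hypothesis, and also under the first when $\sqrt{\omega v\log n}\le\eta n^{1/4}/2$. In the remaining case, $v\ge c\sqrt n/\log n$ and $\gamma\le D_Q(\ell)+\sqrt v(\sqrt{\omega\log n}-c\eta)$. Then (F3) gives $p(\bx)\ge\frac12Q(\sqrt{\omega\log n}-c\eta)$, which implies the claim.
\end{IEEEproof}

\subsection{General Input Alphabets}
We must rule out codes that save key by shifting their compositions. Define
\begin{align*}
r(\lambda)=\begin{cases}n^{-1/4}\bigl(H_n(\sqrt n\lambda)-H_n(\ell^*)\bigr),&|\lambda|\le R,\\-n^{1/4},&|\lambda|>R.\end{cases}
\end{align*}
For $|\lambda|\le R$,
\begin{align*}
-n^{-1/4}r(\lambda)=\mu D_Q(\lambda^*)-D_Q(\lambda)+\frac{\sqrt{\omega\log n}}{n^{1/4}}\Bigl(\sqrt{\mu V_Q(\lambda^*)}-\sqrt{V_Q(\lambda)}\Bigr).
\end{align*}
This expression is tame by Lemma~\ref{lem:tame}, because $\Lambda=\{\lambda^*\}$. For $|\lambda|>R$ we have $-n^{-1/4}r=1\le\|\vartheta\|$, so~\eqref{eq:tame} persists with a larger $C$. Hence $G_0-r$ is admissible. Applying~\eqref{eq:master} to it and using~\eqref{eq:G0}, we find a constant $\Delta$ with
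\begin{align}
\E[\Delta+r(\lambda(\bX))]^+\ge1.\label{eq:r}
\end{align}

Suppose that $\gamma\le H_n(\ell^*)-(\Delta+1)n^{1/4}$. Every codeword with $\Delta+r>0$ then satisfies
\begin{align*}
|\lambda|\le R,\qquad r\le Cn^{1/4},\qquad\gamma\le H_n(\ell)-(\Delta+r+1)n^{1/4}.
\end{align*}
Apply the first part of Lemma~\ref{lem:lower} when $\Delta+r\le C_R\sqrt{\log n}$, and the second part otherwise. In both cases,
\begin{align*}
[\Delta+r]^+\le Cn^{\omega/2}\sqrt{\log n}\,e^{-c\sqrt{\log n}}\,p(\bx)\mathbf 1\{|\lambda|\le R\}.
\end{align*}
By Lemma~\ref{lem:upper}, the expectation of the right side tends to zero, contradicting~\eqref{eq:r}. Thus $\gamma\ge H_n(\ell^*)-O(n^{1/4})$.

\subsection{Binary Inputs}
We have $[\Delta-G_0]^+\le\Delta\mathbf 1\{G_0<\Delta\}+[-G_0]^+$. So~\eqref{eq:master} and~\eqref{eq:G0} give $\Pr\{G_0<\Delta\}\ge c-C/\Delta$ and $\Pr\{G_0<-\Delta\}\le C/\Delta$. For a large constant $\Delta$, a fraction at least $c/2$ of the codewords therefore have $|F(\ell)-L_n|\le\Delta$. With a single pulse symbol, this forces $\ell=\ell^*+O(1)$.

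If $\gamma\le H_n(\ell^*)-2\eta n^{1/4}$ for a fixed $\eta>0$, Lemma~\ref{lem:lower} applies to all these codewords and contradicts Lemma~\ref{lem:upper}. As $\eta$ is arbitrary, Theorem~\ref{thm:key} follows.

\section{Conclusion}\label{sec:concl}
The largest covert message size over a DMC is now known within a constant factor under all three metrics of~\cite{TB}. When the optimal composition is unique, the key needed to attain it is known to second order.

Our bounds do not identify the $O(1)$ term. They also leave out the degenerate case $\sV=0$ with $\epsilon\ge1/2$, and the lower bound on the key when $\Lambda$ has several points. Under an average error criterion the strong converse fails~\cite{TB,BLB}, so a different expansion is to be expected there.

\appendices
\section{Proof of Proposition~\ref{prop:rel}}\label{app:rel}
We adapt the random-coding union bound and the tail estimate in~\cite[Lemma 47]{PPV}. Let $B\ge2$ bound all ratios $P_x(y)/P_0(y)$, and let $k(\bx,\bx')$ be the number of positions where both words have a pulse. For any $\gamma$, the error probability of $\bx_{sw}$ is at most
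\begin{align}
\Pr\{\imath(\bx_{sw};\bY)\le\gamma\mid\bx_{sw}\}+\sum_{w'\ne w}\Pi(\bx_{sw},\bx_{sw'}),\label{eq:union}
\end{align}
where $\Pi(\bx,\bx')\triangleq\Pr\{\gamma<\imath(\bx;\bY)\le\imath(\bx';\bY)\mid\bx\}$. Our choices of $M$ below satisfy $\log M\sim\mu\sD\sqrt n$. Fix $\eta>0$ so small that $B^{\eta\sqrt n}\le M^{1/4}$ and that deleting $\eta\sqrt n$ pulses leaves at least half of $V_P(\ell)$.

\subsection{Overlaps}
For fixed $\bx$ and a random $\bX'$, the overlap $k$ is hypergeometric, and
\begin{align*}
\E\binom kj\le\frac{(|\ell|^2/n)^j}{j!}\le\frac{C^j}{j!}.
\end{align*}
It follows that $\E B^k=\sum_j(B-1)^j\E\binom kj\le C$ and $\Pr\{k>\eta\sqrt n\}\le e^{-c\sqrt n\log n}$.

Given $\bx_{sw}$, the variables $B^k\mathbf 1\{k\le\eta\sqrt n\}$ for $w'\ne w$ are i.i.d.\ in $[0,M^{1/4}]$. By Hoeffding's inequality, their sum exceeds its mean by $M$ with probability at most $e^{-2\sqrt M}$. Since $KM^2=e^{O(\sqrt n)}$, a union bound shows that, with probability tending to one, all $(s,w)$ satisfy
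\begin{align}
\max_{w'\ne w}k(\bx_{sw},\bx_{sw'})\le\eta\sqrt n,\qquad\sum_{w'\ne w}B^{k(\bx_{sw},\bx_{sw'})}\le CM.\label{eq:overlap}
\end{align}

\subsection{Error Probability}
Suppose that $\sV>0$ and $k=k(\bx,\bx')\le\eta\sqrt n$. Write $\imath(\bx;\bY)=S+a$ and $\imath(\bx';\bY)=S'+a'$, where $a,a'$ collect the $k$ shared positions. Given $\bx$, the variables $S$, $S'$ and $(a,a')$ are independent, and $e^{a'}\le B^k$.

The variance of $S$ is at least $c\sqrt n$, so by (F1) every unit interval has probability at most $Cn^{-1/4}$. Summing over such intervals gives
\begin{align*}
\E[e^{-S}\mathbf 1\{S\ge t\}]\le Cn^{-1/4}e^{-t}.
\end{align*}
The same bound holds for $S'$ when $\bx'$ is sent. When $\bx$ is sent, the outputs entering $S'$ have law $P_0$, so a change of measure gives $\Pr\{S'\ge t\mid\bx\}\le Cn^{-1/4}e^{-t}$. Therefore
\begin{align*}
\Pi(\bx,\bx')\le Cn^{-1/4}\,\E\bigl[e^{a'-a-S}\mathbf 1\{S>\gamma-a\}\bigr]\le Cn^{-1/2}e^{-\gamma}B^k.
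\end{align*}

Take $\gamma=D_P(\ell)-Q^{-1}(\epsilon)\sqrt{V_P(\ell)}-C_2$ and $M=\lfloor n^{1/4}e^\gamma\rfloor$. By (F1) and~\eqref{eq:overlap}, the bound~\eqref{eq:union} is at most $\epsilon-(cC_2-C)n^{-1/4}$. This is at most $\epsilon$ for a large constant $C_2$, and $\log M=L_n+O(1)$.

If $\sV=0$, then $\imath(\bx;\bY)=D_P(\ell)$ almost surely given $\bx$. Take $\gamma=D_P(\ell)-1$. Markov's inequality gives $\Pi(\bx,\bx')\le e^{-\gamma}B^k$, so $M=\lfloor ce^\gamma\rfloor$ works for small $c$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}
We use standard soft-covering arguments~\cite{Hayashi,HK}. Write $N=MK$, and let $\jmath=\jmath(\bX;\bZ)$ for a random word $\bX$ of composition $\ell$ and its output $\bZ$. Let $\gamma'=H_n(\ell)+C\log n$. Applying (F2) with $y\ge\frac\omega2\log n$ and integrating the tail, we get, for large $C$,
\begin{align*}
\Pr\{\jmath>\gamma'\}\le n^{-\omega/2},\qquad\E[\jmath-\gamma']^+\le Cn^{1/4-\omega/2}.
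\end{align*}
(Both are trivial if $V_Q(\ell)=0$.) For large $C_1$, we also have $e^{\gamma'}/N\le1/n$.

Split $W_{Z|X}^{\otimes n}(\bz|\bx)$ according to whether $\jmath(\bx;\bz)\le\gamma'$. The contribution of the first part to $\Ph(\bz)$ has variance at most $e^{\gamma'}\Qn(\bz)\Pc(\bz)/N$. By Cauchy--Schwarz,
\begin{align*}
\E\,\TV(\Ph,\Pc)\le\Pr\{\jmath>\gamma'\}+\tfrac12\sqrt{e^{\gamma'}/N}\le2n^{-1/2}.
\end{align*}
Markov's inequality and Theorem~\ref{thm:output} settle the two metrics with $\omega=1$.

For KL divergence, let $\rho=\Pc/\Qn$. Jensen's inequality over the $N-1$ codewords not sent gives
\begin{align*}
\E\,\KL(\Ph\|\Qn)\le\E\log\Bigl(\rho(\bZ)+\frac{e^\jmath}N\Bigr)\le\KL(\Pc\|\Qn)+\E[\jmath-\gamma']^++\frac{e^{\gamma'}}N.
\end{align*}
The last step uses $\log(1+ue^w)\le u+w^+$ for $u\ge0$, and $\E[1/\rho(\bZ)]\le1$. With $\omega=3/2$, equations~\eqref{eq:pyth} and~\eqref{eq:chi} yield $\E\,\KL(\Ph\|\Qb)\le Cn^{-1/2}$. Apply Markov's inequality to this nonnegative quantity and use~\eqref{eq:pyth} again.

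The constants do not depend on $C_0$, because $\ell/\sqrt n\to\mu\lambda^*$ for every $C_0$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
Let $\mathcal D$ be the decoding set of a codeword $\bx$ of composition $\ell$, and let $v=V_P(\ell)$. For every $\gamma$,
\begin{align*}
P_0^{\otimes n}(\mathcal D)\ge e^{-\gamma}\bigl(\Pr\{\imath(\bx;\bY)\le\gamma\mid\bx\}-\epsilon\bigr).
\end{align*}
By (F1), there are constants $C_3,v_1$ such that, for $v\ge v_1$ and $\gamma=D_P(\ell)-q\sqrt v+C_3$, the bracket is at least $v^{-1/2}$. For $v<v_1$, take $\gamma=D_P(\ell)+C$; Chebyshev's inequality makes the bracket at least $(1-\epsilon)/2$. In both cases $P_0^{\otimes n}(\mathcal D)\ge ce^{-F(\ell)}$.

The decoding sets of one key are disjoint, so $\sum_we^{-F(\ell(\bx_{sw}))}\le C$. Averaging over $s$ proves the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:tame}}\label{app:tame}
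By~\eqref{eq:polytope}, minimizing $v$ over $\Lambda$ is a linear program. Duality gives $g\in\mathcal H$ and $\kappa\in\mathbb R$ such that $\mu\langle g,\theta^*\rangle=v_-$ and $v(\lambda)\ge\langle g,\theta(\lambda)\rangle-\kappa\sigma(\lambda)$ for all $\lambda\ge0$. That is,
\begin{align*}
v(\lambda)\ge v_-+z,\qquad z=\langle g,\vartheta\rangle-\kappa\sigma.
\end{align*}
Hence $v_--v$ is tame. If $v_->0$, then for all real $z$,
\begin{align*}
\sqrt{[v_-+z]^+}\ge\sqrt{v_-}+\frac z{2\sqrt{v_-}}-\frac{z^2}{2v_-^{3/2}}.
\end{align*}
Since $z^2\le C(\|\vartheta\|^2+\sigma^2)$, the function $\sqrt{v_-}-\sqrt v$ is tame. If $v_-=0$, it is nonpositive and thus tame. For the maximum, duality gives $v(\lambda)\le v_++\langle g',\vartheta\rangle+\kappa'\sigma$, and we use $\sqrt v-\sqrt{v_+}\le(v-v_+)/(2\sqrt{v_+})$.

If $\sV>0$, then $G_0$ has the admissible form with
\begin{align*}
\psi(\lambda)=q\Bigl(\sqrt{\mu\sV}-\sqrt{V_P(\lambda)}\Bigr)+\tfrac12n^{-1/4}\log\bigl(n^{-1/2}+V_P(\lambda)\bigr).
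\end{align*}
The first term is tame for either sign of $q$, by the definition of $\sV$. The second is at most $Cn^{-1/4}(1+\|\vartheta\|^2)$. If $\sV=0$, then $q>0$ by hypothesis, so $F(\ell)\le D_P(\ell)+C$ and $\psi\le Cn^{-1/4}$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:det}}\label{app:det}
For a word $\bx$, write $\lambda=\lambda(\bx)$, $\theta=\theta(\lambda)$, $a=\langle\be,\theta\rangle$ and $b=\|\theta^\perp\|$.

\subsection{Bounding $G$}
We have $D_P(\lambda)-\mu\sD=\sD\langle\theta^*,\vartheta\rangle-\sigma$. For $|\lambda|\le n^{1/5}$, the term $-\sqrt n\sigma$ absorbs the term $Cn^{1/4}(\sigma+\sigma^2)$ coming from~\eqref{eq:tame}. Hence $G\le\sqrt n\langle h,\vartheta\rangle+Cn^{1/4}\|\vartheta\|^2+C$. The unit vectors $\be$ and $\theta^*$ satisfy $\|\be-\theta^*\|\le Cn^{-1/4}$, so $1-\langle\be,\theta^*\rangle\le Cn^{-1/2}$. Thus, for some constant $C_4>0$,
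\begin{align}
G\le\sqrt n\,\|h\|(a-\mu)+C_4n^{1/4}\bigl((a-\mu)^2+b^2\bigr)+C,\qquad|\lambda|\le n^{1/5}.\label{eq:Gab}
\end{align}
Choose
\begin{align*}
\tau=\frac{4C_4}{\sD}n^{-1/4},\qquad\text{and put}\qquad u=a-\mu+\frac{\tau b^2}2.
\end{align*}

Since $\langle\theta^*,\theta\rangle\ge D_P(\lambda)/\sD\ge0$, we have $a\ge-Cn^{-1/4}(|a|+b)$. This gives $a\ge-2Cn^{-1/4}b\ge-\tau b^2/4-1$. Consequently, for every word,
\begin{align}
|a|+\tau b^2\le C(1+u^+).\label{eq:size}
\end{align}
If $u\le1$, then $a$, $u$ and $\tau b^2$ are bounded, and $|\lambda|\le C(1+b)\le Cn^{1/8}$. Substitute $a-\mu=u-\tau b^2/2$ and $(a-\mu)^2\le C(|u|+\tau b^2)$ into~\eqref{eq:Gab}. As $\|h\|\to\sD$, the coefficient of $n^{1/4}b^2$ tends to $-C_4<0$. We obtain
\begin{align*}
G\le C+\sqrt n\,\sD\bigl(2u^+-\tfrac12u^-\bigr),\qquad u\le1.
\end{align*}
Let $\Xi=[\Delta-G]^+$, so that $G\ge\Delta-\Xi$. Then
\begin{align}
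\sqrt n\min\{u^+,1\}\ge c\Delta-C(1+\Xi),\qquad\sqrt n\,u^-\le C(1+\Xi).\label{eq:u}
\end{align}
These inequalities also hold when $u>1$, because $\Delta\le n^{1/4}$.

\subsection{Distribution of $T$}
Under $Q_0$, the vector $\zeta(Z)$ has mean zero and identity covariance. Under $Q_x$, it has mean $A_x$. Given $\bx$, the vector $\bU$ therefore has mean $\theta$, and its covariance is within $C|\lambda|/\sqrt n\le C$ of the identity.

The event $\{T\le t\}$ is a convex set of values of $\bU$. Suppose $|\lambda|\le n^{1/5}$. By (F4), replacing $\bU$ by a Gaussian vector with the same mean and covariance costs $Cn^{-1/2}$. Replacing that covariance by the identity costs a further $C|\lambda|/\sqrt n$ in variational distance.

For $\bU\sim N(\theta,I_d)$, we have $T=N_1+a+\tau b^2+\tau J$. Here $N_1$ is standard normal, and $J$ is independent of it with $\E J=0$ and $\E J^2=4b^2+2(d-1)$. Conditioning on $J$ and expanding $\Phi$ to second order gives
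\begin{align}
\bigl|\Pr\{T\le t\mid\bx\}-\Phi(t-a-\tau b^2)\bigr|\le\frac{C(1+|\lambda|^2)}{\sqrt n},\qquad|\lambda|\le n^{1/5}.\label{eq:clt}
\end{align}
The all-innocent word yields the first claim in (a).

\subsection{Proof of (b)}
We show that every word satisfies
\begin{align}
\Pr\{T\le t\mid\bx\}&\le\Phi(t-\mu)-c\min\{u^+,1\}+u^-+Cn^{-1/2},\label{eq:b1}\\
\E[T\mid\bx]&\ge\mu+\tfrac12\min\{u^+,1\}-u^--Cn^{-1/2}.\label{eq:b2}
\end{align}
Together with~\eqref{eq:u}, these imply (b). Note that $a+\tau b^2=\mu+u+\tau b^2/2$. There are three cases for~\eqref{eq:b1}.
\begin{itemize}
\item If $u\le1$, the argument of $\Phi$ in~\eqref{eq:clt} is bounded. Its value is therefore at most $\Phi(t-\mu)-cu^++u^--c\tau b^2$. The error in~\eqref{eq:clt} is at most $C(1+b^2)/\sqrt n$, and $c\tau b^2$ absorbs $Cb^2/\sqrt n$.
\item If $u>1$ and $|\lambda|\le n^{1/5}$, then~\eqref{eq:clt} gives the bound $\Phi(t-\mu-1)+o(1)$.
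\item If $|\lambda|>n^{1/5}$, then $u\ge cn^{3/20}$ by~\eqref{eq:size}. By Chebyshev's inequality, $\|\bU-\theta\|\le\log n$ with probability $1-o(1)$. On that event, $T\ge a-\log n+\tau(b^2/2-\log^2n-d)\ge u-2\log n>t$.
\end{itemize}
For~\eqref{eq:b2}, the covariance bound gives $\E[T\mid\bx]\ge\mu+u-C\tau|\lambda|/\sqrt n$. The last term is $O(n^{-5/8})$ when $u\le1$, and $O(\tau)$ always.

\subsection{Exponential Moments and Proof of (c)}
For $g\in\mathcal H$, we have $\log\E_{\Qn}e^{\langle g,\bU\rangle}=n\log\E_{Q_0}e^{g(Z)/\sqrt n}$. Since $|g(z)|\le C\|g\|$, Taylor's theorem bounds this both by $C\|g\|^2$ and by $\|g\|^2/2+C\|g\|^3/\sqrt n$. Hence
\begin{align*}
\E_{\Qn}e^{\langle g,\bU\rangle}\le e^{\|g\|^2/2}+Cn^{-1/2}\|g\|^3e^{C\|g\|^2}.
\end{align*}
Let $\mathbf N$ be a standard Gaussian vector in $\be^\perp$, and let $\kappa\in\{\mu,2\mu\}$. Then
\begin{align*}
e^{\kappa T}=e^{-\kappa\tau(d-1)}\,\E_{\mathbf N}\exp\bigl\langle\kappa\be+\sqrt{2\kappa\tau}\,\mathbf N,\bU\bigr\rangle.
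\end{align*}
Since $\tau\to0$ and $\tau^2=O(n^{-1/2})$,
\begin{align*}
\E_{\Qn}e^{\kappa T}\le e^{-\kappa\tau(d-1)}e^{\kappa^2/2}(1-2\kappa\tau)^{-(d-1)/2}+Cn^{-1/2}=e^{\kappa^2/2}+O(n^{-1/2}).
\end{align*}
This completes (a).

For (c), the pulses contribute to $\bU$ a vector of norm at most $CR$. The other positions contribute an independent vector that is asymptotically standard Gaussian, uniformly on convex sets by (F4). The event $\{T\le t\}$ holds whenever $\bU$ lies in the unit ball centered at $(t-2)\be$. Its conditional probability is therefore bounded below by a constant $c_R>0$. \hfill$\square$

\end{document}
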